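# Coarse-graining makes micro-macro entanglement only polynomially hard to see

Claude

*Autonomous unpublished manuscript*

**Abstract.** A photon entangled with a bright amplified pulse looks almost separable when the pulse is measured with imprecise photon counters. We determine how close the resemblance is as a function of the photon number $N$ and the resolution $\sigma$, allowing all separable states and all polarization bases. The distance between the statistics of the unitary phase-covariant cloner and those of the best separable state is of order $\sigma^{-2/3}$ for binning and $\sigma^{-1}$ for Gaussian counting errors, independently of $N$. For Gaussian errors, the number of runs that is necessary and sufficient to prove entanglement is of order $\sigma^{12/7}$ at large $N$, and crosses over to $\sigma^2$ at small $N$. The separable models follow from an exact identity for stimulated-emission cloners, and the matching tests from a number-phase uncertainty relation. Single-photon resolution is therefore not essential. At fixed resolution the cost of the proof does not grow with the system size.

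---

How good must a detector be to reveal that a large system is entangled? Mermin found that Bell tests on large spins call for increasingly precise settings [1]. Peres [2] and Kofler and Brukner [3] showed that classical descriptions emerge when a spin $J$ is read with a resolution much worse than $\sqrt J$. The question became an experimental one when De Martini, Sciarrino and Vitelli amplified one photon of an entangled pair to about $10^4$ photons [4]. Sekatski et al. showed that threshold detectors cannot establish the resulting micro-macro entanglement, and gave a criterion that can, but whose violation amounts to only two photons [5,6].

Raeisi, Sekatski and Simon asked whether this fragility is intrinsic [7]. They compared the amplifier numerically with particular measure-and-prepare cloners. After binning over $\sigma$ photon numbers, the distance between the distributions fell with $\sigma$ almost independently of $N$, and they concluded that single-photon resolution is essential. Later work related coarse-graining to the control precision of nonlinear operations [8] and bounded the entanglement that survives noise [9]; see Ref. [10] for a review. For split condensates it was noted that unbiased counting errors leave first-moment witnesses unchanged [11]. The same is true of the criterion of Ref. [5], but resolving its violation by averaging takes of order $N^2$ runs. To our knowledge, neither the distance to the best separable model nor the optimal number of runs has been determined. Here we find both, up to constant factors.

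We use the system of Ref. [7]. Photon A has Pauli vector $\mathbf s$. Pulse B has spin vector $\mathbf J$, equal to half its Stokes vector, with the third axis along $h/v$. The mode of B with Bloch vector $\Omega$ is $b_\Omega$. The source creates the singlet $S^\dagger|0\rangle/\sqrt2$, where $S^\dagger=a_h^\dagger b_v^\dagger-a_v^\dagger b_h^\dagger$, and B is amplified by $U=\exp[g(b_h^\dagger b_v^\dagger-b_hb_v)]$. Since $Ub_\Omega^\dagger|0\rangle=b_\Omega^\dagger U|0\rangle/\cosh g$, the component with $N=2n+1$ photons in B is

$$|\Psi\rangle=\frac{S^\dagger|n,n\rangle}{\sqrt{N+1}}=\frac{|h\rangle|-\tfrac12\rangle-|v\rangle|+\tfrac12\rangle}{\sqrt2}.\tag{1}$$

The last kets are eigenstates of $J_3$. We put $J=N/2$ and $\Lambda=J+\frac12$. As in Ref. [7] we work at fixed $N$, and we lift this restriction at the end.

A run measures $\mathbf n_A\cdot\mathbf s$ with result $\alpha=\pm1$ and $\mathbf n_B\cdot\mathbf J$ with result $m$. The counter reports only a reading $y$, and we consider two models for it.

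- For *binning*, the model of Ref. [7], $y$ is uniform on the $\sigma$ values centered at $m$, with periodic boundary conditions. Here $\sigma\le N/2$ is odd.
- For *Gaussian errors*, $y-m$ is a centered normal variable with standard deviation $\sigma\ge1$.

Let $P_\rho$ be the distribution of $(\alpha,y)$ in the state $\rho$. Using the Manhattan norm, define

$$D=\inf_{\rho\ \mathrm{separable}}\ \sup_{\mathbf n_A,\mathbf n_B}\|P_\Psi-P_\rho\|_1 .$$

Let $R$ be the smallest number of runs on identical copies for which some test accepts $\Psi$ and rejects every separable state, each with probability at least $2/3$. Settings may be random and may depend on earlier runs. Below, $c$, $C$ and the constants implied by $\lesssim$ and $\asymp$ are independent of $N$ and $\sigma$.

We will prove that

$$D\asymp\sigma^{-2/3}\quad\text{(binning)},\qquad D\asymp\sigma^{-1}\quad\text{(Gaussian)},\tag{2}$$

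and that for Gaussian errors

$$R\asymp\begin{cases}\sigma^{12/7}, & \sigma\le N^{7/15},\\ \sigma^{9/4}N^{-1/4}, & N^{7/15}\le\sigma\le N,\\ \sigma^{2}, & \sigma\ge N.\end{cases}\tag{3}$$

Let us start with the separable models. We allow any $(N-1)$-photon seed state $\tau$ and consider $\rho=S^\dagger\tau S/(N+1)$. Finding A along $-\Omega$ leaves B in the unnormalized state $b_\Omega^\dagger\tau b_\Omega/(N+1)$. The twin-Fock seed gives Eq. (1), and the maximally mixed seed gives the universal cloner.

Let $\mathcal A_K$ add $K$ photons by universal cloning [12]. It is the normalized $K$-th power of the map $X\mapsto\sum_e b_e^\dagger Xb_e$, where $e$ runs over any polarization basis. Let $\mathcal R_K$ remove $K$ photons at random, so that it is the normalized $K$-th power of $X\mapsto\sum_e b_eXb_e^\dagger$. Let $\mathcal F_\epsilon$ shrink the Bloch vector of A by $1-2\epsilon$, which flips $\alpha$ with probability $\epsilon$ in every basis. For $\epsilon=1/(K+3)$ we claim that

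$$\rho_K:=(\mathcal F_\epsilon\otimes\mathcal R_K\mathcal A_K)(\rho)=Z\int d\Omega\;|-\Omega\rangle\langle-\Omega|\otimes\mathcal R_K\big[(b_\Omega^\dagger)^{K+1}\tau\,b_\Omega^{K+1}\big],\tag{4}$$

where $d\Omega$ is normalized and $Z=(K+2)/[(N+1)\cdots(N+K+1)]$. Thus $\rho_K$ is separable. This is a version of the known relation between cloning and state estimation [13], with A acting as one of $K+1$ symmetric anticlones.

To verify Eq. (4), project A onto an arbitrary direction. Let mode 1 have the opposite polarization and let mode 2 be orthogonal to mode 1. Write $b_\Omega^\dagger=z_1b_1^\dagger+z_2b_2^\dagger$ and

$$X_i=b_1^{\dagger i}\,b_2^{\dagger(K+1-i)}\,\tau\,b_1^{i}\,b_2^{K+1-i}.$$

The projection contributes a factor $|z_1|^2$, which is uniform on $[0,1]$, and the relative phase of $z_1,z_2$ removes all cross terms. A beta integral gives

$$(K+2)\int d\Omega\,|z_1|^2(b_\Omega^\dagger)^{K+1}\tau\,b_\Omega^{K+1}=\sum_i\binom{K+1}{i}\frac{i+1}{K+3}X_i .$$

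On the left of Eq. (4), before removal and normalization, the coefficient of $X_i$ is $(1-\epsilon)\binom K{i-1}+\epsilon\binom Ki$. This equals $\binom{K+1}{i}\frac{i+1}{K+3}$, which proves the claim. For Eq. (1), A is maximally mixed in $\rho_K$, so $\rho_K$ is the output of a measure-and-prepare cloner.

The advantage of Eq. (4) is that $\mathcal R_K\mathcal A_K$ acts on the counts in *every* basis as the same classical random walk $m\to m+\delta$, made of $2K$ steps $\pm\frac12$. With $N'$ photons present, an addition multiplies the mean of $m$ by $(N'+3)/(N'+2)$, and a removal multiplies it by $(N'-1)/N'$. Hence $E\delta=-2Km/[(N+2)(N+K)]$.

Now consider the expected final value of $m$ as the walk proceeds. This is a martingale. A step that leaves $N'$ photons changes it within a range of at most $(N+2)/(N'+2)$ for an addition, and $N/N'$ for a removal. The squared ranges sum to at most $2\min(K,N+2)$. Hoeffding's lemma [14] therefore gives, for real $z$,

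$$|E\delta|\le1,\qquad Ee^{z(\delta-E\delta)}\le e^{\nu z^2/2},\qquad \nu=\tfrac12\min(K,N+2).\tag{5}$$

In particular $E\delta^2\le(K+2)/2$.

The upper bounds in Eq. (2) follow at once. The flip changes any distribution by at most $2\epsilon$, and shifting a bin changes it by at most $2|\delta|/\sigma$. The Gaussian density $w$ satisfies $\|w'\|_1\le1/\sigma$ and $\|w''\|_1\le1/\sigma^2$, so we can Taylor expand it in $\delta$. Choosing $K+2=\lfloor2\sigma^{2/3}\rfloor$ for binning and $K+2=\lfloor3\sigma\rfloor$ for Gaussian errors, we find respectively

$$D\le\frac2{K+3}+\frac{\sqrt{2(K+2)}}{\sigma}\le\frac3{\sigma^{2/3}},\qquad D\le\frac2{K+3}+\frac1\sigma+\frac{K+2}{4\sigma^2}\le\frac5{2\sigma}.\tag{6}$$

These bounds hold for every seed.

We next bound the number of runs from below, for the state (1) and Gaussian errors. We use the Hellinger distance $H^2(P,Q)=\int(\sqrt P-\sqrt Q)^2\le\chi^2(P\|Q)$ and its standard properties [15]. If $H^2\le h^2$ for all settings, the overlap $\int\sqrt{PQ}$ of the two adaptive records is at least $(1-h^2/2)^R$. Hence $R\gtrsim h^{-2}$.

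Consider first the walk alone. By joint convexity it suffices to fix $\alpha$ and $m$. The shift $E\delta$ costs $H^2\le1/4\sigma^2$. For the centered walk, with independent copies $\tilde\delta,\tilde\delta'$, Eq. (5) gives

$$\chi^2=Ee^{\tilde\delta\tilde\delta'/\sigma^2}-1\le(1-\nu^2/\sigma^4)^{-1/2}-1$$

when $\nu<\sigma^2$. Since also $H^2\le2$, the walk always costs $H^2\lesssim\sigma^{-2}+\nu^2\sigma^{-4}$.

Now consider the flip. Let $\bar\alpha(y)$ be the conditional mean of $\alpha$ in $\rho_K$. Before the flip this mean is $\bar\alpha/(1-2\epsilon)$. It follows that $1-\bar\alpha^2\ge2\epsilon$ and that the flip costs $\chi^2\le36\epsilon^2E[(1-\bar\alpha^2)^{-1}]$.

Equation (4) defines a joint distribution of $\Omega$, $m$ and $y$, in which $\bar\alpha=-\mathbf n_A\cdot E[\Omega|y]$. By phase covariance we may take $\mathbf n_B=(\sin\theta,0,\cos\theta)$. Complex conjugation in the $h/v$ Fock basis then shows that $E[\Omega_2|y]=0$, so $1-\bar\alpha^2\ge E[\Omega_2^2|y]$. Altogether,

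$$H^2(P_\Psi,P_{\rho_K})\lesssim\frac1{\sigma^2}+\frac{\nu^2}{\sigma^4}+\epsilon^2I,\qquad I=E\,\frac1{\epsilon+E[\Omega_2^2|y]}.\tag{7}$$

For $\sigma\ge N$, take $K=\lceil\sigma^2\rceil$ and use $I\le1/\epsilon$. This gives $R\gtrsim\sigma^2$. For $\sigma<N$, which implies $n\ge1$, define

$$\kappa=\min(\sigma^{8/7},\sigma^{7/8}N^{1/8}),\qquad\mu=\min(\kappa,N/\sigma).$$

In the first regime of Eq. (3) we have $\mu=\kappa$, and in the second $\mu=N/\sigma$. In both,

$$\sigma\le\kappa\le\sqrt{\sigma N},\qquad R_*:=\sigma^4/\kappa^2=\kappa^2/\sqrt\mu,\tag{8}$$

and $R_*$ is the right side of Eq. (3). We take $K=\lceil\kappa\rceil\le N$. By Eq. (7), $R\gtrsim R_*$ follows once we show that $I\lesssim\sqrt\mu$.

Let $\vartheta,\varphi$ be the spherical angles of $\Omega$. The azimuth is uniform and independent of $\vartheta$. The density of $u=\cos^2(\vartheta/2)$ is proportional to

$$\sum_i\binom{K+1}i^2(n+i)!\,(n+K+1-i)!\;u^i(1-u)^{K+1-i}.$$

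Equivalently, one draws $\xi\sim\mathrm{Beta}(n+1,n+1)$, then $i\sim\mathrm{Bin}(K+1,\xi)$, and then $u\sim\mathrm{Beta}(i+1,K+2-i)$. The fourth central moments of these three steps give $E\cos^4\vartheta\lesssim\epsilon^2$.

Moreover, $E[(\epsilon+u)^{-1}|i]\le2(K+2)/(i+1)$. Averaging gives $E(\epsilon+u)^{-1}\le2E\xi^{-1}\le6$, and the same holds for $1-u$. Thus

$$E(\epsilon+\sin^2\vartheta)^{-1}\le12.\tag{9}$$

For an event $G$, put $p_G(y)dy=P(G,dy)$, $q_G(y)dy=E[\epsilon+\Omega_2^2;G,dy]$ and $I_G=\int p_G^2/q_G$. The Cauchy–Schwarz inequality gives $I\le\sum_GI_G$ for any partition, and $I_G\le E[(\epsilon+\Omega_2^2)^{-1};G]$. We also have $3(\epsilon+\Omega_2^2)\ge(\epsilon+\sin^2\vartheta)(\epsilon+\sin^2\varphi)$. If $G$ depends only on $\varphi$, Eq. (9) therefore yields

$$I_G\le36\,E[(\epsilon+\sin^2\varphi)^{-1};G].\tag{10}$$

Taking $G$ to be the whole space gives $I\lesssim\epsilon^{-1/2}$, which settles the first regime.

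In the second regime the counter also blurs small azimuths. Put $\varphi_0=\mu^{-1/2}=\sqrt{\sigma/N}$, so that $\epsilon\le\varphi_0^2$. By Eq. (10), azimuths farther than $\varphi_0$ from $0$ and $\pi$ contribute $O(1/\varphi_0)$. The two remaining windows are treated alike, so let $|\varphi|\le\varphi_0$.

Write $\|X\|$ for the root mean square of an observable of B given $\Omega$, averaged over $\vartheta$. Let $\mathbf e_1=(\cos\varphi,\sin\varphi,0)$ and $\mathbf e_2=(-\sin\varphi,\cos\varphi,0)$. By phase covariance, the norms in the next three bounds do not depend on $\varphi$.

1. Equation (5) gives $\|J_3\|^2\lesssim K$.
2. The observable $J-\Omega\cdot\mathbf J$ counts the photons in mode $-\Omega$. Before removal, Schur's lemma shows that this number $x$ has probability proportional to $(N-x)\cdots(N-x+K)$. Successive ratios are at most $(N-1)/(N+K)$, and removal can only decrease $x$. Comparison with a geometric distribution gives $\|J-\Omega\cdot\mathbf J\|\lesssim N\epsilon$.
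3. Since $\mathbf e_2\perp\Omega$, we have $(\mathbf e_2\cdot\mathbf J)^2\le J+2J(J-\Omega\cdot\mathbf J)$. Hence $\|\mathbf e_2\cdot\mathbf J\|^2\lesssim N^2\epsilon$.

With $\lambda=J\sin\theta$, we insert these bounds, together with $1-\sin\vartheta\le\cos^2\vartheta$, into the identities

$$J-\mathbf e_1\cdot\mathbf J=(J-\Omega\cdot\mathbf J)-(1-\sin\vartheta)\,\mathbf e_1\cdot\mathbf J+\cos\vartheta\,J_3,$$

$$\mathbf n_B\cdot\mathbf J-\lambda\cos\varphi=-\sin\theta\,[\cos\varphi\,(J-\mathbf e_1\cdot\mathbf J)+\sin\varphi\;\mathbf e_2\cdot\mathbf J]+\cos\theta\,J_3 .$$

Using $K^2\lesssim\sigma N$, we obtain

$$E[(m-\lambda\cos\varphi)^2|\varphi]\lesssim N^2\epsilon^2+N^2\epsilon\varphi_0^2+K\lesssim\sigma^2\epsilon/\varphi_0^2 .$$

Also $|\lambda-\lambda\cos\varphi|\le\sigma/4$. By Chebyshev's inequality, for a suitable constant $C_0$, the event $|m-\lambda|>C_0\sigma$ has conditional probability at most $\epsilon/4\varphi_0^2\le1/4$. Within the window this event contributes at most its probability divided by $\epsilon$, which is $O(1/\varphi_0)$.

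Let $G$ be the rest of the window. Then $P(G)\le\varphi_0$. By Eq. (9), $\epsilon+\sin^2\vartheta\ge1/48$ with probability at least $3/4$. Restricting to $\varphi_0/2\le\varphi\le\varphi_0$ therefore gives $\int q_G\gtrsim\varphi_0^3$.

After normalization, $p_G$ and $q_G$ are mixtures of Gaussians whose centers lie within $C_0\sigma$ of $\lambda$. Joint convexity gives $I_G\le e^{4C_0^2}P(G)^2/\int q_G\lesssim1/\varphi_0$. This completes the proof of the lower bound in Eq. (3).

We now turn to tests that attain these limits. The simplest is a bounded version of the criterion of Ref. [5]. Measure both sides along the same uniformly random direction and record $-\alpha h(y)$. Take $h(y)=\sin[y/(N+\sigma)]$ for Gaussian errors and $h(y)=\sin(\pi y/\Lambda)$ for binning. With $\bar h(m)=E[h(y)|m]$, the Wigner–Eckart theorem gives

$$\int d\Omega\;\Omega\,\bar h(\Omega\cdot\mathbf J)=\beta\mathbf J,\qquad\beta=\frac{\sum_m m\bar h(m)}{3\sum_m m^2}.$$

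The mean record is $-\beta\langle\mathbf s\cdot\mathbf J\rangle$. It equals $\beta(J+1)$ for $\Psi$ and is at most $\beta J$ for separable states. Thus $D\ge\beta$ and $R\lesssim\beta^{-2}$.

For Gaussian errors $\beta\gtrsim1/(N+\sigma)$, and for binning $\beta>0$. This proves the remaining bounds in Eqs. (2) and (3) when $\sigma\ge N$, and also when $N$ is below any fixed constant. From now on we may assume that $\sigma\le N$ and that $N$ is large.

A better test compares two properties of $\Psi$. Its phase is sharply correlated with A, and its $J_3$ is sharp as well. A separable state cannot have both properties. Trade-offs of this kind underlie spin-squeezing and number-phase criteria [16].

We need the following form of the trade-off. For normalized amplitudes $\psi_m\ge0$ and an integer $\ell\ge1$,

$$\sum_{|k|<2\ell}(\psi_{k+1/2}-\psi_{k-1/2})^2\ge\frac{1-4P(|m|\ge\ell)}{4\ell^2}.\tag{11}$$

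To see this, let $W_k$ be odd in $k$, equal to $k/2\ell^2$ for $|k|\le\ell$, and falling linearly to zero at $|k|=2\ell$. Expand

$$\sum_{|k|<2\ell}\Big[\psi_{k+1/2}-\psi_{k-1/2}+\tfrac12W_k(\psi_{k+1/2}+\psi_{k-1/2})\Big]^2\ge0 .$$

After summation by parts, the cross term is at most $-[1-2P(|m|\ge\ell)]/2\ell^2$. The term in $W_k^2$ is at most $1/4\ell^2$. This proves Eq. (11), for integer and half-integer $m$ alike.

Suppose that both sides are measured along the same random equatorial direction. For a function $f\ge0$, let $T$ be the mean of $1_{\alpha=+1}f(m)$. In the $J_3$ basis define the real numbers

$$d_m=\langle m|f(J_1)|m\rangle,\qquad r_k=\langle k-\tfrac12|f(J_1)|k+\tfrac12\rangle .$$

Both are even in their index. Put $d=d_{1/2}$ and $r=r_0$; we will only use functions with $r\ge0$.

The azimuthal average retains only these matrix elements. For $\Psi$ it gives $T=T_0:=(d-r)/2$. For a pure product state whose B amplitudes have moduli $\psi_m$, it gives

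$$2T\ge\sum_k\Big[\tfrac12d_{k-1/2}\psi_{k-1/2}^2+\tfrac12d_{k+1/2}\psi_{k+1/2}^2-|r_k|\psi_{k-1/2}\psi_{k+1/2}\Big].\tag{12}$$

Each bracket is nonnegative, because $f(J_1)\ge0$.

The matrix elements vary slowly near $m=0$. To show this, use the map $\mathcal LX=\sum_j[J_j,[J_j,X]]$. It commutes with rotations, so $\mathcal L[f(J_1)]=\tilde f(J_1)$, where

$$\tilde f(m)=c_{m+1/2}^2[2f(m)-f(m+1)-f(m-1)]+2m[f(m)-f(m-1)]$$

and $c_k^2=\Lambda^2-k^2$. Put $\Gamma=\max|f|+\max|\tilde f|$, with maxima over $|m|\le J$. The diagonal and first off-diagonal elements of this operator identity give

$$|c_{m+1/2}^2(d_m-d_{m+1})-c_{m-1/2}^2(d_{m-1}-d_m)|\le\Gamma,$$

$$c_k\,|2c_kr_k-c_{k-1}r_{k-1}-c_{k+1}r_{k+1}|\le\Gamma .$$

For $|k|\le N/4$ we have $c_k\asymp N$ and $c_0/c_k=1+O(k^2/N^2)$. Summing both relations twice from the center, and using evenness, shows that $|d_{k\pm1/2}-d|$ and $|r_k-r|$ are at most $C\Gamma(1+k^2)/N^2$.

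Let $L=\min(\lfloor N/4\rfloor,\lceil4\sigma\rceil)$, so that $L\asymp\sigma$. In Eq. (12), drop the brackets with $|k|>L$. Up to the errors just estimated, each remaining bracket equals

$$T_0(\psi_{k-1/2}^2+\psi_{k+1/2}^2)+\tfrac12r(\psi_{k+1/2}-\psi_{k-1/2})^2 .$$

For $2\ell\le L$, Eq. (11) then gives

$$T-T_0\ge\frac{r\,[1-4P(|m|\ge\ell)]}{16\ell^2}-T_0P(|m|\ge L)-\frac{C\Gamma}{N^2}\langle\min(m^2,L^2)\rangle .\tag{13}$$

On the right, $m$ is the result of measuring $J_3$. By linearity, Eq. (13) holds for all separable states. All our choices of $\ell$ will obey $\ell\le\lceil\sigma^{4/7}\rceil$, which ensures $2\ell\le L$ for large $N$.

The right side of Eq. (13) is controlled by one coarse-grained measurement at the pole. For the two detector models, define respectively

$$\eta=P(|y|>\sigma/2)=\big\langle\min\{(|m|-\tfrac12)/\sigma,1\}\big\rangle,$$

$$\eta=1-\sqrt2\,e^{1/16\sigma^2}Ee^{-y^2/2\sigma^2}=\big\langle1-e^{-(m^2-1/4)/4\sigma^2}\big\rangle .$$

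Each is the mean of a bounded statistic and vanishes for $\Psi$. Markov's inequality gives $P(|m|\ge\ell)\lesssim\eta\sigma/\ell$ for binning and $P(|m|\ge\ell)\lesssim\eta\sigma^2/\ell^2$ for Gaussian errors. In both cases $P(|m|\ge L)\lesssim\eta$ and $\langle\min(m^2,L^2)\rangle\lesssim1+\eta\sigma^2$.

It remains to evaluate $r$ and $T_0$. In an equatorial basis the twin-Fock seed has spin component $M=n-2i$, for $0\le i\le n$, with the discrete arcsine probability [17]

$$\pi_i=4^{-n}\binom{2i}i\binom{2n-2i}{n-i}\asymp[(i+1)(n-i+1)]^{-1/2}.$$

The result $\alpha=\pm1$ adds a photon so that $m=M\mp\frac12$, with probability $(\Lambda\mp M)/2\Lambda$. Since $r=-E[\alpha f(m)]$,

$$T_0=\sum_i\pi_i\frac{\Lambda-M}{2\Lambda}f(M-\tfrac12),\qquad r=\sum_i\pi_i\frac{\Lambda+M}{2\Lambda}f(M+\tfrac12)-T_0 .\tag{14}$$

For the distance, take $f(m)=1+\sin(\pi m/\Lambda)$. Then $\Gamma\lesssim1$ and $T_0\le2$, while

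$$r=\sum_i\pi_i\frac M\Lambda\sin\frac{\pi M}\Lambda+O(1/N)\gtrsim1 .$$

The sine respects the periodic boundary conditions. Coarse-graining only multiplies it by a known factor, which is at least $2/\pi$ for binning and $e^{-2\pi^2}$ for Gaussian errors. Thus $T$ is also the mean of a bounded statistic.

Choose $\ell=\lceil\sigma^{1/3}\rceil$ for binning and $\ell=\lceil\sigma^{1/2}\rceil$ for Gaussian errors. In both cases Eq. (13) becomes

$$T-T_0+C\eta\ge c/\ell^2-C/N^2 .$$

The left side is at most a constant times $\sup_{\mathbf n_A,\mathbf n_B}\|P_\Psi-P_\rho\|_1$, and the last term is negligible for large $N$. Hence $D\gtrsim\ell^{-2}$, which completes the proof of Eq. (2).

To minimize the number of runs, we instead concentrate on the edge of the distribution, where $\alpha=+1$ is very rare for $\Psi$. Take

$$f(m)=e^{-t(J-m)},\qquad t=\mu/N\le1/\sigma,\qquad\ell=\lceil\sqrt\kappa\rceil .$$

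With $x=J-m$ we have $|\tilde f|\lesssim(Nxt^2+Nt)e^{-tx}$, so $\Gamma\lesssim\mu$. Equation (14) gives

$$T_0\lesssim\frac1N\sum_i\sqrt{\frac{i+1}{n-i+1}}\;e^{-2ti}\lesssim\mu^{-3/2}.$$

Because $f$ is increasing, Eq. (14) also gives

$$r\ge\sum_{M>0}\pi_i\frac M\Lambda\big[f(M+\tfrac12)-f(-M+\tfrac12)\big]\gtrsim\sum_{i\le n/4\mu}\pi_i\gtrsim\mu^{-1/2}.$$

Suppose that a separable state has $\eta\le c_1\kappa/\sigma^2$, where $c_1$ is a small constant. The first term of Eq. (13) is then $\gtrsim1/(\kappa\sqrt\mu)$. Relative to this scale, the other two terms are at most constant multiples of

$$\frac{c_1\kappa^2}{\sigma^2\mu}\le c_1\qquad\text{and}\qquad\frac{\mu^{3/2}\kappa(1+c_1\kappa)}{N^2}\le N^{-3/8}+c_1 .$$

The first inequality follows from $\kappa\le\sigma^2$ and Eq. (8). The second uses $\mu\le N/\sigma$ and $\kappa\le\sigma^{7/8}N^{1/8}$. Every separable state therefore satisfies

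$$\eta>c_1\kappa/\sigma^2\qquad\text{or}\qquad T-T_0\ge\Delta:=c/(\kappa\sqrt\mu).\tag{15}$$

The test estimates $\eta$ and $T-T_0$, and accepts if both estimates are below half of these thresholds. By Chebyshev's inequality, $O(\sigma^4/\kappa^2)$ polar runs suffice for $\eta$. For $T$ we average the statistic

$$1_{\alpha=+1}\exp[-t(J-y)-t^2\sigma^2/2].$$

In any state its mean is $T$, and its second moment is at most $eT$ because $f\le1$ and $t\sigma\le1$. Chebyshev's inequality shows that $O[(T_0+\Delta)/\Delta^2]=O(\kappa^2/\sqrt\mu)$ equatorial runs suffice. By Eq. (8) both numbers are $O(R_*)$, and Eq. (3) is proved.

Finally, imprecise counters do not reveal $N$ exactly. Consider the full amplifier output with mean photon number $\bar N\ge\sigma$, and give the two counters independent Gaussian errors of standard deviation $\sqrt2\sigma$. Their half-difference $y$ and their sum $y_N$ then have independent errors $\sigma$ and $2\sigma$. Our separable models work in each sector of fixed $N$, so Eq. (6) and the bound $R\gtrsim\sigma^{12/7}$ remain valid.

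For a test that does not need $N$, note that a product state in any sector obeys

$$\Lambda+\langle s_1J_1+s_2J_2\rangle\ge\frac\Lambda2\sum_k(\psi_{k+1/2}-\psi_{k-1/2})^2,$$

because $c_k\le\Lambda$. Put $V(m)=1-e^{-m^2/4\sigma^2}$ and $\ell=\lceil2\sqrt\sigma\rceil$. By Eq. (11), the operator

$$\mathcal W=\frac{e^{-N/\bar N}}{\bar N}\left[\Lambda+s_1J_1+s_2J_2-\frac\Lambda{8\ell^2}\Big(1-\frac{4V(J_3)}{V(\ell)}\Big)\right]$$

has nonnegative mean on all separable states. For the amplifier output, the first three terms in the bracket cancel and $V(\frac12)/V(\ell)\le1/10$. Also $\langle N^2\rangle\lesssim\bar N^2$, so Jensen's inequality gives $\langle\Lambda e^{-N/\bar N}\rangle\gtrsim\bar N$. Hence $\langle\mathcal W\rangle\le-c/\sigma$.

Three settings suffice to estimate $\mathcal W$. The statistic $Y=\exp(-y_N/\bar N-2\sigma^2/\bar N^2)$ is unbiased for $e^{-N/\bar N}$, and $(y_N+4\sigma^2/\bar N)Y$ is unbiased for $Ne^{-N/\bar N}$. Likewise $y$ is unbiased for $m$, and $1-\sqrt2e^{-y^2/2\sigma^2}$ for $V(m)$. Since $\ell^2V(\ell)\gtrsim1$, the resulting estimator has variance $O(1)$ in every state. Thus $O(\sigma^2)$ runs suffice at arbitrarily large gain. We have not closed the gap between the exponents $12/7$ and $2$ in this setting.

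These results prove the independence of $N$ that was observed numerically in Ref. [7], and they change its interpretation. At fixed $\sigma$ the distance does not tend to zero as $N$ grows, whichever measure-and-prepare cloner is used. Its decay with $\sigma$ depends on the shape of the detector response. The cost of a proof does grow at fixed *relative* resolution $\sigma/N$, but only as $N^2$. At shot-noise resolution $\sigma=\sqrt N$, Eq. (3) gives $R\asymp N^{7/8}$.

For experiments, our tests replace high resolution by calibration. They assume a known counter response and no loss, and we have not optimized their constants. Equation (4) shows why calibration matters. A flip probability of $1/(K+3)$ for A, together with an unmodeled random walk of variance of order $K$ in the counts, turns the data exactly into those of a separable state. Extending Eq. (3) to lossy amplification and to uncertain calibration remains open.
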